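\documentclass[a4paper,leqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\reg}{reg}
\newcommand{\SD}{\mathbin{\triangle}}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\defn}[1]{\textsl{#1}}

\title[Gorenstein distance algebras: a short proof]{A short proof that distance algebras of finite distributive lattices are Gorenstein}
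\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Xing proved that the distance algebra of the lattice of order ideals of a finite poset $P$ is Gorenstein over every Gorenstein ring $R$. We deduce this from one short exact sequence and an induction. The argument also lowers their bound on the self-injective dimension to $\idim_RR+\lfloor|P|/2\rfloor$, which is attained over a field for every value of $|P|$. Over a field, we further show that the minimal projective resolution of an indecomposable injective module is obtained from the minimal free resolution of a monomial ideal by substitution. This recovers their formulas for the Betti numbers and the self-injective dimension without algebraic Morse theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The magnitude homology of a graph, defined by Hepworth and Willerton~\cite{HW17}, consists of Tor-groups over an algebra built from the metric of the graph. This is a theorem of Asao and Ivanov~\cite{AI24}, and the algebra is now called the \emph{distance algebra}. Chan and Xing~\cite{CX26a,CX26b} studied its homological properties and asked which graphs have an Iwanaga--Gorenstein distance algebra. In~\cite{CX26b} they showed that Hasse graphs of finite distributive lattices do. The purpose of this note is to give short proofs of both main theorems of that paper.

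By Birkhoff's theorem~\cite{Bir37}, the lattices in question are the lattices $\J(P)$ of order ideals of finite posets $P$. The first theorem reads as follows.

\begin{main}\label{main:gorenstein}
\textnormal{(see Theorem~\ref{thm:matching} and Subsection~\ref{subsec:induction})}
Let $\Sigma$ be the distance algebra of the Hasse graph of $\J(P)$ over a commutative noetherian ring $R$, where $P$ is a non-empty finite poset.
\begin{enumerate}
\item If $R$ is Gorenstein, then $\Sigma$ is a Gorenstein $R$-algebra.
\item If $R$ is Iwanaga--Gorenstein, then so is $\Sigma$, and
\[
\idim\Sigma_\Sigma=\idim{}_\Sigma\Sigma\leq\idim_RR+\lfloor|P|/2\rfloor .
\]
\end{enumerate}
\end{main}

The bound in~\cite{CX26b} is $\idim_RR+|P|-1$, with strict inequality when $|P|\geq3$. Both statements follow from (2), because $\lfloor n/2\rfloor\leq n-1$ for $n\geq1$ and $\lfloor n/2\rfloor\leq n-2$ for $n\geq3$.

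The proof in~\cite{CX26b} resolves the dual of each vertex projective by a complex indexed by chains in a poset. Exactness is shown by a homotopy for a perturbed simplicial differential, and the strict inequality by Alexander duality. We instead attach a $\Sigma$-module $M_U$ to \emph{every} subset $U\subseteq P$. This module is projective when $U$ is an order ideal, and it is the dual of a projective when $P\setminus U$ is an order ideal. Whenever $p<q$ with $p\in U$ and $q\notin U$, there is an exact sequence
\[
0\longrightarrow M_U\longrightarrow M_{U\setminus\{p\}}\oplus M_{U\cup\{q\}}\longrightarrow M_{U\SD\{p,q\}}\longrightarrow0,
\]
where $\SD$ is the symmetric difference. Theorem~\ref{main:gorenstein} follows by induction on the number of such pairs $(p,q)$.

For the second theorem, fix $X\in\J(P)$ and write $\ul U:=X\SD U$ for $U\subseteq P$. As in~\cite{CX26b}, let $\D_X:=\{\ul Z\mid Z\in\J(P)\}$, ordered by inclusion. Let $\D_X^{>\ul Z}$ be the subposet of sets strictly containing $\ul Z$, and let $\mathcal S_X$ be the simplicial complex of all subsets of members of $\D_X$.

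\begin{main}\label{main:field}
\textnormal{(see Theorem~\ref{thm:minimal} and Corollary~\ref{cor:reg})}
Let $P$ be a finite poset and $\Sigma$ the distance algebra of the Hasse graph of $\J(P)$ over a field $\Bbbk$. Denote by $P_Z$ and $I_Z$ the indecomposable projective and injective modules at $Z\in\J(P)$, and let $X\in\J(P)$.
\begin{enumerate}
\item The multiplicity of $P_Z$ in the $k$-th term of the minimal projective resolution of $I_X$ is
\[
\dim_\Bbbk\widetilde H_{k-1}\bigl(\Delta(\D_X^{>\ul Z})\bigr)\qquad(k\geq0),
\]
where $\Delta(-)$ is the order complex.
\item We have $\pdim I_X=\reg\Bbbk[\mathcal S_X]$, the Castelnuovo--Mumford regularity of the Stanley--Reisner ring of $\mathcal S_X$. Hence
\[
\idim\Sigma_\Sigma=\idim{}_\Sigma\Sigma=\max_{X\in\J(P)}\reg\Bbbk[\mathcal S_X].
\]
\end{enumerate}
\end{main}

In~\cite{CX26b} this is derived from the non-minimal resolution by algebraic Morse theory and a comparison of links. We start from the minimal free resolution of a monomial ideal $\mathfrak a_X$ and replace each monomial in its matrices by a basis element of the distance algebra. At each vertex, the resulting sequence is the free resolution evaluated at a point outside the zero set of $\mathfrak a_X$, and so it is exact.

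Several ideas are taken from earlier work. The median identity in Lemma~\ref{lem:betti} is used in~\cite{CX26b}, and Lemmas~\ref{lem:ends} and~\ref{lem:three-term} extend observations from Section~2 of that paper, where $P\setminus X$ is an order ideal and $P$ is a two-element chain, respectively. Transporting a monomial resolution by relabeling its entries is an idea of Gasharov, Peeva and Welker~\cite{GPW99}; see also~\cite{PV11}. Lemma~\ref{lem:betti} is a version of their formula for Betti numbers, proved by the method of Bayer and Sturmfels~\cite{BS98}. Our bound is the counterpart of a bound of H\`a and Van Tuyl~\cite{HVT08} for edge ideals; see Remark~\ref{rmk:edge}. Apart from textbook facts, the only result that we quote in the proofs is Terai's duality theorem, and it is needed only for Theorem~\ref{main:field}(2).

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes definitions and introduces the modules $M_U$. Theorem~\ref{main:gorenstein} is proved in Section~\ref{sec:three-term}, and Theorem~\ref{main:field} in Section~\ref{sec:minimal}. These two proofs are independent of each other.

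\medskip
\noindent\textbf{Conventions and notation.}
The ring $R$ is commutative and noetherian, $\Bbbk$ is a field, and $P$ is a finite poset. Modules are right modules unless we say otherwise. Injective and projective dimensions, written $\idim$ and $\pdim$, are taken in the category of all modules. Reduced homology has coefficients in $\Bbbk$. The order complex of the empty poset is $\{\emptyset\}$, whose only non-zero reduced homology is $\widetilde H_{-1}=\Bbbk$.

\medskip
\noindent\textbf{Use of AI.}
This note, including its proofs, was written by an AI system.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gorenstein algebras and distance algebras}

A ring is \defn{Iwanaga--Gorenstein} if it is left and right noetherian and has finite injective dimension over itself on each side. The ring $R$ is \defn{Gorenstein} if $R_{\mathfrak p}$ is Iwanaga--Gorenstein for every prime $\mathfrak p$. An $R$-algebra $A$ that is finitely generated and projective over $R$ is a \defn{Gorenstein $R$-algebra} if every non-zero localization $A_{\mathfrak p}$ at a prime of $R$ is Iwanaga--Gorenstein~\cite{IK22}.

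Let $G$ be a finite connected graph with path metric $d$. Its \defn{distance algebra} $\Sigma_G$ is the free $R$-module on symbols $b_{xy}$, one for each ordered pair of vertices, with product
\[
b_{xy}b_{y'z}=
\begin{cases}
b_{xz},&\text{if }y=y'\text{ and }d(x,y)+d(y,z)=d(x,z),\\
0,&\text{otherwise.}
\end{cases}
\]
The elements $e_x:=b_{xx}$ are orthogonal idempotents with sum $1$. We put
\[
P_x:=e_x\Sigma_G,\qquad I_x:=\Hom_R(\Sigma_Ge_x,R).
\]
The map $b_{xy}\mapsto b_{yx}$ is an anti-automorphism, so the left and right self-injective dimensions of $\Sigma_G$ agree. The $b_{xy}$ with $x\neq y$ span a nilpotent ideal, which is the radical when $R$ is a field.

\subsection{Distributive lattices and the cube}

An \defn{order ideal} of $P$ is a downward closed subset. From now on, $\Sigma$ is the distance algebra of the Hasse graph of the lattice $\J(P)$ of order ideals.

Let $C$ be the distance algebra of the cube whose vertices are all subsets of $P$, with metric $|U\SD V|$. Two subsets \defn{agree on} $F\subseteq P$ if they have the same intersection with $F$. Since
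\[
|U\SD V|+|U\SD W|=|V\SD W|+2\,|(U\SD V)\cap(U\SD W)|,
\]
the product of $C$ is given by
\begin{equation}\label{eq:product}
b_{VU}b_{UW}=
\begin{cases}
b_{VW},&\text{if $W$ agrees with $U$ on $U\SD V$},\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

If $X\subsetneq Y$ are order ideals, then adding to $X$ a minimal element of $Y\setminus X$ gives an order ideal. So each edge of the Hasse graph changes one element, and any two order ideals $X,Y$ are joined through $X\cap Y$ by a path of length $|X\SD Y|$. Thus $d(X,Y)=|X\SD Y|$, and therefore (compare~\cite[Subsection~3.2]{CX26a})
\[
\Sigma=eCe,\qquad\text{where }e:=\sum_{W\in\J(P)}e_W.
\]

For any subset $U\subseteq P$, define the $\Sigma$-module
\[
M_U:=e_UCe=\bigoplus_{W\in\J(P)}R\,b_{UW}.
\]
Left multiplication by $b_{VU}$ is a homomorphism $M_U\to M_V$. We call $M_Ue_W=Rb_{UW}$ the \defn{$W$-component} of $M_U$ and identify it with $R$. On $W$-components, $b_{VU}$ is then multiplication by $1$ or $0$, according to~\eqref{eq:product}. A sequence of $\Sigma$-modules is exact if and only if all its $W$-components are.

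\begin{lem}\label{lem:ends}
For $X\in\J(P)$ we have $M_X=P_X$ and $M_{P\setminus X}\cong I_X$. Moreover, $\idim I_X\leq\idim_RR$.
\end{lem}

\begin{proof}
The first equality holds by definition. Put $Y:=P\setminus X$, and define $\phi\colon M_Y\to I_X$ by $ms=\phi(m)(s)\,b_{YX}$ for $m\in M_Y$ and $s\in\Sigma e_X$. It is $\Sigma$-linear by associativity. For each $W$, the sets $W\SD Y$ and $W\SD X$ are disjoint, so $b_{YW}b_{WX}=b_{YX}$. Hence $\phi$ takes the basis $(b_{YW})_W$ to the dual basis of $(b_{WX})_W$, and is an isomorphism.

For $\Sigma$-modules $N$, adjunction gives $\Hom_\Sigma(N,I_X)\cong\Hom_R(Ne_X,R)$ naturally. The functor $N\mapsto Ne_X$ is exact and takes projective $\Sigma$-modules to projective $R$-modules. Therefore $\Ext^i_\Sigma(N,I_X)\cong\Ext^i_R(Ne_X,R)$ for all $i$, which proves the inequality.
\end{proof}

\section{The Gorenstein property from a short exact sequence}\label{sec:three-term}

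\subsection{The exact sequence}

\begin{lem}\label{lem:three-term}
Let $U\subseteq P$, and let $p<q$ with $p\in U$ and $q\notin U$. Put $U_1:=U\setminus\{p\}$, $U_2:=U\cup\{q\}$ and $U_3:=U\SD\{p,q\}$. Then the following sequence is exact:
\[
0\longrightarrow M_U
\xrightarrow{\left(\begin{smallmatrix}b_{U_1U}\\ b_{U_2U}\end{smallmatrix}\right)}
M_{U_1}\oplus M_{U_2}
\xrightarrow{\left(\begin{smallmatrix}b_{U_3U_1}&-b_{U_3U_2}\end{smallmatrix}\right)}
M_{U_3}\longrightarrow0.
\]
\end{lem}

\begin{proof}
Fix $W\in\J(P)$. Let $\alpha=1$ if $p\in W$ and $\alpha=0$ otherwise. Let $\beta=1$ if $q\notin W$ and $\beta=0$ otherwise. By~\eqref{eq:product}, the $W$-component of the sequence is
\[
0\longrightarrow R
\xrightarrow{\left(\begin{smallmatrix}\alpha\\ \beta\end{smallmatrix}\right)}
R^2
\xrightarrow{\left(\begin{smallmatrix}\beta&-\alpha\end{smallmatrix}\right)}
R\longrightarrow0.
\]
This is exact as soon as $\alpha=1$ or $\beta=1$. One of these holds, because an order ideal containing $q$ contains $p$.
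\end{proof}

\subsection{Bounding the injective dimension}\label{subsec:induction}

For $U\subseteq P$, let $G_U$ be the graph on $P$ with an edge $\{p,q\}$ whenever $p<q$, $p\in U$ and $q\notin U$. Let $\nu(U)$ be its \defn{matching number}, the largest number of pairwise disjoint edges. Clearly $\nu(U)\leq\lfloor|P|/2\rfloor$.

\begin{thm}\label{thm:matching}
For every $U\subseteq P$, we have $\idim M_U\leq\idim_RR+\nu(U)$.
\end{thm}

\begin{proof}
We use induction on the number of edges of $G_U$. If there are none, then $P\setminus U$ is an order ideal, and Lemma~\ref{lem:ends} applies.

Otherwise take an edge $p<q$. Lowering $p$ and raising $q$, we may assume that $p$ is minimal in $U$ and $q$ is maximal in $P\setminus U$. Define $U_1,U_2,U_3$ as in Lemma~\ref{lem:three-term}. No element of $U$ lies strictly below $p$, so removing $p$ from $U$ deletes the edges at $p$ and creates no new edge. Likewise, adding $q$ to $U$ just deletes the edges at $q$. The same holds for adding $q$ to $U_1$, since $q$ is also maximal in $P\setminus U_1$. Thus $G_{U_1}$, $G_{U_2}$, $G_{U_3}$ arise from $G_U$ by deleting the edges at $p$, at $q$, and at both, respectively.

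Each of these graphs has fewer edges than $G_U$, and $\nu(U_1),\nu(U_2)\leq\nu(U)$. Also $\nu(U_3)+1\leq\nu(U)$, because the edge $\{p,q\}$ can be added to any matching of $G_{U_3}$. Lemma~\ref{lem:three-term} and the induction hypothesis now give
\[
\idim M_U\leq\max\{\idim M_{U_1},\ \idim M_{U_2},\ \idim M_{U_3}+1\}\leq\idim_RR+\nu(U).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:gorenstein}]
The algebra $\Sigma$ is free of finite rank over $R$, hence noetherian on both sides, and its two self-injective dimensions agree. As $\Sigma_\Sigma=\bigoplus_{X\in\J(P)}M_X$, part (2) follows from Theorem~\ref{thm:matching}. For (1), apply (2) to $\Sigma_{\mathfrak p}$, which is the distance algebra of the same graph over $R_{\mathfrak p}$.
\end{proof}

\begin{rmk}
The same induction shows that $\pdim M_{P\setminus U}\leq\nu(U)$ over any $R$. Indeed, $M_{P\setminus U}$ is projective if $G_U$ has no edges, and otherwise Lemma~\ref{lem:three-term} for the set $P\setminus U_3$ gives an exact sequence
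\[
0\longrightarrow M_{P\setminus U_3}\longrightarrow M_{P\setminus U_2}\oplus M_{P\setminus U_1}\longrightarrow M_{P\setminus U}\longrightarrow0.
\]
In particular, $\pdim I_X\leq\lfloor|P|/2\rfloor$ for all $X\in\J(P)$.
\end{rmk}

\section{Monomial ideals and the minimal projective resolution}\label{sec:minimal}

In this section $R=\Bbbk$, and $X\in\J(P)$ is fixed. Recall that $\ul U=X\SD U$ is the set on which $U$ differs from $X$.

\subsection{A monomial ideal and its Betti numbers}

Let $S:=\Bbbk[t_p\mid p\in P]$ with its $\mathbb N^P$-grading. We name multidegrees by monomials, and write $t^F:=\prod_{p\in F}t_p$. Define
\[
m_U:=t^{P\setminus\ul U}\quad(U\subseteq P),\qquad
\mathfrak a_X:=(m_Z\mid Z\in\J(P))\subseteq S.
\]
The monomials $m_U$ are pairwise distinct, and $m_{P\setminus X}=1$. Moreover, $m_V$ divides $m_U$ if and only if $\ul U\subseteq\ul V$. In that case $U\SD V=\ul V\setminus\ul U$ and $m_U/m_V=t^{U\SD V}$.

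The next lemma is \cite[Theorem~2.1]{GPW99} for a generating set that need not be minimal. We give the proof.

\begin{lem}\label{lem:betti}
For $k\geq0$ and $Z\in\J(P)$, the part of $\Tor^S_k(\mathfrak a_X,\Bbbk)$ of multidegree $m_Z$ is isomorphic to $\widetilde H_{k-1}(\Delta(\D_X^{>\ul Z}))$. The parts of all other multidegrees vanish.
\end{lem}

\begin{proof}
The poset $\D_X$ is closed under intersection: $\ul Y\cap\ul Z=\ul V$ for the order ideal $V=(X\cap Y)\cup(X\cap Z)\cup(Y\cap Z)$.

Let $K_k$ be the free $S$-module with a generator $[Z_0,\dots,Z_k]$ of multidegree $m_{Z_0}$ for each chain $\ul{Z_0}\subsetneq\dots\subsetneq\ul{Z_k}$ in $\D_X$. Map $K_0$ to $\mathfrak a_X$ by $[Z]\mapsto m_Z$, and for $k\geq1$ put
\[
\partial[Z_0,\dots,Z_k]:=\frac{m_{Z_0}}{m_{Z_1}}[Z_1,\dots,Z_k]+\sum_{i=1}^k(-1)^i[Z_0,\dots,\widehat{Z_i},\dots,Z_k].
\]
In the multidegree of a monomial $m\notin\mathfrak a_X$, the sequence $K_\bullet\to\mathfrak a_X\to0$ is zero. For $m\in\mathfrak a_X$, it is the augmented chain complex of the order complex of $\{\ul Z\in\D_X\mid m_Z\text{ divides }m\}$. This poset is non-empty and closed under intersection. It therefore has a least element, so its order complex is a cone and is acyclic. Hence $K_\bullet$ is a free resolution of $\mathfrak a_X$.

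Setting all variables to zero kills the first term of $\partial$. What remains in multidegree $m_Z$ is spanned by the chains with $Z_0=Z$. Deleting $Z_0$ identifies it with the augmented chain complex of $\Delta(\D_X^{>\ul Z})$, shifted by one and with negated differential. No other multidegrees occur.
\end{proof}

\subsection{From free resolutions to projective resolutions}

Let
\[
F_\bullet\colon\qquad\cdots\longrightarrow F_1\longrightarrow F_0\longrightarrow F_{-1}=S\longrightarrow0
\]
be the minimal multigraded free resolution of $\mathfrak a_X$, followed by the inclusion $\mathfrak a_X\subseteq S$. Choose a homogeneous basis $B_k$ of each $F_k$, with $B_{-1}=\{1\}$. By Lemma~\ref{lem:betti}, each $f\in B_k$ with $k\geq0$ has multidegree $m_{Z(f)}$ for an order ideal $Z(f)$. The element $1\in B_{-1}$ has multidegree $m_{Z(1)}$ with $Z(1):=P\setminus X$. By homogeneity, the entry of the differential at $(g,f)\in B_{k-1}\times B_k$ is
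\[
\lambda_{gf}\,t^{Z(f)\SD Z(g)},\qquad\text{where $\lambda_{gf}\in\Bbbk$ is zero unless }\ul{Z(f)}\subseteq\ul{Z(g)}.
\]
Define
\[
\mathcal P_k:=\bigoplus_{f\in B_k}M_{Z(f)}\quad(k\geq-1),\qquad
d_k:=\bigl(\lambda_{gf}\,b_{Z(g)Z(f)}\bigr)_{g,f}\colon\mathcal P_k\longrightarrow\mathcal P_{k-1}\quad(k\geq0).
\]
By Lemma~\ref{lem:ends}, $\mathcal P_k=\bigoplus_{f\in B_k}P_{Z(f)}$ for $k\geq0$, and $\mathcal P_{-1}\cong I_X$.

\begin{thm}\label{thm:minimal}
The sequence $\cdots\to\mathcal P_1\to\mathcal P_0\to\mathcal P_{-1}\to0$ is a minimal projective resolution of $I_X$. The multiplicity of $P_Z$ in $\mathcal P_k$ is $\dim_\Bbbk\widetilde H_{k-1}(\Delta(\D_X^{>\ul Z}))$ for $k\geq0$.
\end{thm}

\begin{proof}
Fix $W\in\J(P)$, and let $\varepsilon\colon S\to\Bbbk$ be the algebra map with $\varepsilon(t_p)=0$ for $p\in\ul W$ and $\varepsilon(t_p)=1$ for $p\notin\ul W$. Suppose that $\ul U\subseteq\ul V$. Then $U$ agrees with $X$ on $U\SD V=\ul V\setminus\ul U$. So $W$ agrees with $U$ on this set exactly when it agrees with $X$ there, and \eqref{eq:product} becomes
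\[
b_{VU}b_{UW}=\varepsilon(t^{U\SD V})\,b_{VW}.
\]
Consequently, the $W$-component of $\mathcal P_\bullet$ is the complex obtained by applying $\varepsilon$ to the matrices of $F_\bullet$.

Since $\varepsilon(m_W)=1$, the map $\varepsilon$ factors through $S[m_W^{-1}]$. Since $m_W\in\mathfrak a_X$, the complex $F_\bullet[m_W^{-1}]$ is exact everywhere, including in degree $-1$. An exact complex of free modules that vanishes in low degrees is split exact, so it stays exact under any base change. Thus every $W$-component of $\mathcal P_\bullet$ is an exact complex, and $\mathcal P_\bullet$ resolves $I_X$.

For $k\geq1$, minimality of $F_\bullet$ says that $\lambda_{gf}=0$ whenever $Z(f)=Z(g)$. So the entries of $d_k$ lie in the radical of $\Sigma$, and the resolution is minimal. Finally, the number of $f\in B_k$ with $Z(f)=Z$ is the dimension of $\Tor_k^S(\mathfrak a_X,\Bbbk)$ in multidegree $m_Z$, which is given by Lemma~\ref{lem:betti}.
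\end{proof}

\begin{eg}
Let $P=\{1,2,3,4\}$ with relations $1<3$, $2<3$, $2<4$, and let $X=\{1,2\}$. We write sets as strings. Then $\mathfrak a_X=(t_1t_2,\,t_2t_3,\,t_3t_4)=(m_{1234},\,m_{24},\,m_\emptyset)$. Its syzygy module is free on $(t_3,-t_1,0)$ and $(0,t_4,-t_2)$, which have multidegrees $m_{124}$ and $m_2$. The minimal projective resolution of $I_X$ is therefore
\[
0\longrightarrow P_{124}\oplus P_2
\xrightarrow{\left(\begin{smallmatrix}b_{1234,124}&0\\-b_{24,124}&b_{24,2}\\0&-b_{\emptyset,2}\end{smallmatrix}\right)}
P_{1234}\oplus P_{24}\oplus P_\emptyset\longrightarrow I_{12}\longrightarrow0.
\]
\end{eg}

\begin{rmk}
The exactness arguments for $K_\bullet$ and $\mathcal P_\bullet$ use neither minimality nor the fact that $\Bbbk$ is a field. Making the same substitution in $K_\bullet$, over any $R$, yields the non-minimal resolution of \cite[Section~3]{CX26b} together with its exactness.
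\end{rmk}

\subsection{Projective dimension and regularity}

For a simplicial complex $\Gamma$ on $P$, the \defn{Stanley--Reisner ring} is $\Bbbk[\Gamma]:=S/(t^F\mid F\notin\Gamma)$. Its \defn{regularity} $\reg\Bbbk[\Gamma]$ is the largest $j-i$ such that $\Tor_i^S(\Bbbk[\Gamma],\Bbbk)$ is non-zero in total degree $j$. Terai's theorem (\cite{Ter99}; see \cite[Proposition~8.1.10]{HH11}) states that, if $\Gamma$ has at least one face, then
\begin{equation}\label{eq:terai}
\reg\Bbbk[\Gamma]=\pdim_S\,(t^{P\setminus F}\mid F\in\Gamma).
\end{equation}
The ideal on the right is the Stanley--Reisner ideal of the Alexander dual of $\Gamma$. When $\Gamma$ is the full simplex, this ideal is $S$ and both sides are $0$.

\begin{cor}\label{cor:reg}
We have $\pdim I_X=\reg\Bbbk[\mathcal S_X]$. The maximum of these numbers over $X\in\J(P)$ is the self-injective dimension of $\Sigma$ on either side.
\end{cor}

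\begin{proof}
Every $\ul Z\in\D_X$ is a face of $\mathcal S_X$, and every face lies in some $\ul Z$. So $(t^{P\setminus F}\mid F\in\mathcal S_X)=\mathfrak a_X$. Theorem~\ref{thm:minimal} and \eqref{eq:terai} give
\[
\pdim I_X=\pdim_S\mathfrak a_X=\reg\Bbbk[\mathcal S_X].
\]
By $\Bbbk$-duality, $\pdim I_X$ is the injective dimension of the left module $\Sigma e_X$. The maximum over $X$ is thus $\idim{}_\Sigma\Sigma$, which equals $\idim\Sigma_\Sigma$.
\end{proof}

This completes the proof of Theorem~\ref{main:field}. We end by comparing the two theorems.

\begin{rmk}\label{rmk:edge}
The faces of $\mathcal S_X$ are exactly the independent sets of $G_X$. Indeed, if $\ul Z$ contained an edge $p<q$ of $G_X$, then $q\in Z$ and $p\notin Z$, which is impossible. Conversely, if $F$ is independent, then the order ideal $Z$ generated by $F\setminus X$ is disjoint from $F\cap X$, so $F\subseteq\ul Z$. (For posets of height two with $X$ the lower level, this appears in \cite[Section~5]{CX26b}.) Hence $\Bbbk[\mathcal S_X]$ is the quotient of $S$ by the edge ideal of $G_X$. The regularity of such a quotient is at most the matching number~\cite{HVT08}. Over a field, the bound in Theorem~\ref{main:gorenstein} can therefore also be deduced from Theorem~\ref{main:field}.
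\end{rmk}

\begin{eg}
Let $P$ be the disjoint union of $r$ chains $p_i<q_i$ and at most one further point, and let $X=\{p_1,\dots,p_r\}$. By Remark~\ref{rmk:edge}, $\Bbbk[\mathcal S_X]$ is the quotient of $S$ by the regular sequence $t_{p_1}t_{q_1},\dots,t_{p_r}t_{q_r}$. The Koszul complex shows that its regularity is $r=\lfloor|P|/2\rfloor$. So the bound in Theorem~\ref{main:gorenstein} is attained over $\Bbbk$ for every value of $|P|$. This agrees with the computation for products of paths in~\cite{CX26a}.
\end{eg}

\end{document}
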